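\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\rev}{\overleftarrow}
\newcommand{\me}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{The exact reach of unified planar networks for Eulerian-type triangles, and the instability of their total positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Fu and Ruan constructed a planar network that represents a triangle, its reversal and the Toeplitz matrices of its rows at the same time. Their motivation was Brenti's conjecture that the Eulerian triangle is totally positive. We prove that the Eulerian triangle has no such network, whatever nonnegative weights are allowed: the matrix that the network would represent has a negative minor of order $17$. More generally, we determine when the method applies to the six-parameter triangles of Chen, Deb, Dyachenko, Gilmore and Sokal, apart from one boundary case. It applies if and only if at most one of the three slopes in the recurrence is nonzero. We also prove that, for infinitely many $N$, increasing a constant in the Eulerian recurrence by $\exp(-\kappa\sqrt N)$ after row $N$ produces a negative minor. Consequently, Mao's theorem on total positivity of order $3$ for Eulerian-type triangles does not extend to all orders.
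\end{abstract}

\section{Introduction}
\hspace*{\parindent}
We use the terminology of Karlin \cite{Kar68} and call a matrix \emph{totally positive} when it has no negative minor. A \emph{triangle} is an infinite lower triangular matrix $T=[T(n,k)]_{n,k\ge0}$. We write $T_n(x)=\sum_kT(n,k)x^k$ for its rows and $\rev T=[T(n,n-k)]_{n,k\ge0}$ for its reversal.

Much of the work on totally positive triangles has been driven by the Eulerian triangle
$$
A=\left[\begin{array}{*{6}c}
1\\ 1&1\\ 1&4&1\\ 1&11&11&1\\ 1&26&66&26&1\\ \vdots&&&&&\ddots
\end{array}\right],
$$
which is defined by $A(0,k)=\delta_{0k}$ and
\begin{equation}\label{eq-A}
A(n,k)=(n-k+1)A(n-1,k-1)+(k+1)A(n-1,k).
\end{equation}
Brenti \cite[Conjecture 6.10]{Bre96} conjectured that $A$ is totally positive. Chen, Deb, Dyachenko, Gilmore and Sokal \cite{CDD+21} placed $A$ in the family $T=T(a,c,d,e,f,g)$ given by $T(0,k)=\delta_{0k}$, $T(-1,k)=0$ and
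\begin{equation}\label{eq-T}
\begin{split}
T(n,k)={}&[a(n-k)+c]\,T(n-1,k-1)+(dk+e)\,T(n-1,k)\\
&+[f(n-2)+g]\,T(n-2,k-1).
\end{split}
\end{equation}
Reversal interchanges $(a,c)$ and $(d,e)$. They conjectured that $T$ is totally positive, even coefficientwise in the six parameters, and settled the case $d=f=g=0$ with a planar network. The cases $a=d=0$ and $a=f=g=0$ go back to Brenti \cite{Bre95}.

Chen, Fu and Ruan \cite{CFR25} found a common source for results of this kind. A triangle $Q$ is a \emph{left production matrix} of $T$ if
$$
T=Q\left[\begin{array}{cc}1&\\&T\end{array}\right].
$$
They proved that if $Q$ is totally positive, then $T$ and $\rev T$ are totally positive and every $T_n(x)$ is real-rooted. Their proof uses one planar digraph with nonnegative weights. When the sources along its left and top sides are read in order, the path matrix has the rows
\begin{equation}\label{eq-hook}
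T_0,\ T_1,\ \dots,\ T_N,\ xT_{N-1},\ x^2T_{N-2},\ \dots,\ x^NT_0 .
\end{equation}
Here and below a polynomial is identified with its row of coefficients. We call any planar network with nonnegative weights and path matrix \eqref{eq-hook} a \emph{unified planar network of order $N$} for $T$. It need not come from a left production matrix.

The left production matrix of $A$ has negative entries. This does not exclude other unified networks, so the basic question about the method remains.

\begin{prob}\label{prob-net}
Does the Eulerian triangle have unified planar networks of all orders? To which of the triangles \eqref{eq-T} does the approach of \cite{CFR25} extend?
\end{prob}

A different approach is due to Mao \cite{Mao26}, who used real-rootedness to prove that the minors of $A$ of order at most $3$ are nonnegative. His Theorem 4.1 gives the same conclusion for every triangle with $B_0=1$ and
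\begin{equation}\label{eq-Mao}
B_{n+1}(x)=\bigl(1+(n\beta+\alpha_n)x\bigr)B_n(x)+\beta x(1-x)B_n'(x),
\end{equation}
where $\beta>0$, $\alpha_n>0$ and $\alpha_{n+1}-\alpha_n+\beta\ge0$. The Eulerian triangle is the case $\beta=\alpha_n=1$. Since Brenti's theorem \cite[Theorem 4.3]{Bre95} also permits coefficients that vary with $n$, one is led to a second question.

\begin{prob}\label{prob-Mao}
Are the triangles \eqref{eq-Mao} totally positive, at least when $(\alpha_n)$ is weakly increasing?
\end{prob}

In this paper we address both problems. A \emph{chain} of shifted rows of $T$ is a sequence
$$
x^{l_0}T_{r_0-l_0},\ x^{l_1}T_{r_1-l_1},\ \dots,\ x^{l_m}T_{r_m-l_m}
$$
with $0\le l_i\le r_i$, $l_0\le\dots\le l_m$ and $r_0\le\dots\le r_m$. We call $T$ \emph{chain-positive} if every chain is a totally positive matrix. The rows of $T$, the rows of a Toeplitz matrix of $T_n$, and the sequence \eqref{eq-hook} are all chains. The construction of \cite{CFR25} yields chain-positivity (Proposition \ref{prop-chain}). Our first result is the converse for the family \eqref{eq-T}.

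\begin{thm}\label{thm-main}
Let $a,c,d,e,f,g\ge0$ with $ce+g>0$, and suppose that $f>0$ or $g=0$. The following are equivalent for $T=T(a,c,d,e,f,g)$.
\begin{enumerate}[\rm(1)]
\item At most one of $a,d,f$ is nonzero.
\item $T$ or $\rev T$ has a totally positive left production matrix.
\item $T$ is chain-positive.
\end{enumerate}
\end{thm}

Condition (1) describes exactly the three cases from \cite{Bre95,CDD+21} mentioned above. When $ad>0$, as for the Eulerian triangle, a single extra row already produces a negative minor.

\begin{thm}\label{thm-hook}
Let $a,d>0$ and $c,e,f,g\ge0$ with $c+e+g>0$. For all sufficiently large $N$, the triangle $T=T(a,c,d,e,f,g)$ has the following properties.
\begin{enumerate}[\rm(1)]
\item The rows $T_{N-15},\dots,T_{N-1},T_N,xT_{N-1}$ have a negative minor of order $17$. In particular, $T$ has no unified planar network of order $N$.
\item The rows $T_0,T_1,\dots,T_N,xT_N$ do not form a totally positive matrix.
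\end{enumerate}
\end{thm}

The same obstruction gives a negative answer to Problem \ref{prob-Mao}, even for very small perturbations of the Eulerian triangle.

\begin{thm}\label{thm-unstable}
Keep the recurrence \eqref{eq-A} for $n\le N$, and for $n>N$ add to its right-hand side one of the terms
\begin{enumerate}[\rm(1)]
\item $\eps A(n-1,k-1)$, or
\item $\eps A(n-2,k-1)$.
\end{enumerate}
In each case there are a constant $\kappa>0$ and infinitely many $N$ such that the resulting triangle is not totally positive for any $\eps\ge\exp(-\kappa\sqrt N)$. A negative minor occurs within the rows $0,1,\dots,N+1$.
\end{thm}

The triangle in (1) is \eqref{eq-Mao} with $\beta=1$, where $\alpha_n=1$ for $n<N$ and $\alpha_n=1+\eps$ for $n\ge N$. So it satisfies Mao's hypotheses.

We neither prove nor disprove the conjectures of Brenti and of \cite{CDD+21}. Our results restrict their possible proofs: no proof can use a unified network, and no proof can remain valid when $c$ or $g$ is allowed to increase arbitrarily with the row index. We also leave open the case of Theorem \ref{thm-main} in which $f=0<g$ and exactly one of $a,d$ is nonzero.

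Section 2 turns total positivity of chains into differential inequalities for the limiting ratio of consecutive rows. Section 3 proves the three theorems. Section 4 gives a partial converse to a criterion of \cite{CFR25} for exponential Riordan arrays, and Section 5 treats some classical triangles.

\section{Planar networks and total positivity}
\hspace*{\parindent}
By the Lindstr\"om--Gessel--Viennot lemma, the path matrix of a planar network with nonnegative weights is totally positive \cite[Theorem 3.1]{Bre95}. Hence one negative minor of \eqref{eq-hook} excludes all unified networks of order $N$.

The next proposition is the matrix form of the construction in \cite{CFR25}. We include a proof for completeness.

\begin{prop}\label{prop-chain}
A triangle $T$ is chain-positive if and only if $\rev T$ is. If $T$ has a totally positive left production matrix, then $T$ is chain-positive.
\end{prop}

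\begin{proof}
For $N\ge r$, the map $p(x)\mapsto x^Np(1/x)$ sends $x^lT_{r-l}$ to $x^{N-r}\rev T_{r-l}$. So it sends a chain of $T$ to a chain of $\rev T$, with both rows and columns in the opposite order. This preserves the minors and proves the first claim.

For the second claim, put $T^{(l)}=I_l\oplus T$ and $Q^{(l)}=I_l\oplus Q$, so that $T^{(l)}=Q^{(l)}T^{(l+1)}$. Let $v(l,r)$ be row $r$ of $T^{(l)}$. It equals $x^lT_{r-l}$ when $r\ge l$. We show that $v(l_0,r_0),\dots,v(l_m,r_m)$ is totally positive for all weakly increasing sequences $(l_i)$ and $(r_i)$, by induction on $l_m-l_0$.

If $l_m=l_0$, this follows from the total positivity of $T$ \cite[Theorem 1.3]{CFR25}. Otherwise let $l=l_0=\dots=l_s<l_{s+1}$. By induction, the matrix with rows
$$
v(l+1,0),\dots,v(l+1,r_s),\ v(l_{s+1},r_{s+1}),\dots,v(l_m,r_m)
$$
is totally positive. Multiply it on the left by $P\oplus I$, where $P$ consists of rows $r_0,\dots,r_s$ and columns $0,\dots,r_s$ of $Q^{(l)}$. The product is the required matrix, and it is totally positive by the Cauchy--Binet formula.
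\end{proof}

Throughout the paper we write
$$
D=-\frac{\mathrm d}{\mathrm dY},\qquad W(u_0,\dots,u_m)=\det\bigl[D^ju_i/j!\bigr]_{i,j=0}^m .
$$

\begin{lem}\label{lem-eval}
\begin{enumerate}[\rm(1)]
\item Let $p_0,\dots,p_m$ be polynomials. If $\det[p_i(x_j)]<0$ for some $0<x_0<\dots<x_m$, then their coefficient matrix has a negative minor of order $m+1$.
\item Let $u_0,\dots,u_m$ be smooth. If $W(u_0,\dots,u_m)<0$ at some point, then $\det[u_i(Y_j)]<0$ for some $Y_0>\dots>Y_m$ near that point.
\item For smooth functions $\phi$ and $\psi$,
\begin{align*}
W(Y^{m-1},\dots,Y,1,\phi)&=\frac{D^m\phi}{m!},\\
W(Y^{m-1},\dots,Y,1,\phi,\psi)&=\frac{D^m\phi\,D^{m+1}\psi-D^{m+1}\phi\,D^m\psi}{m!\,(m+1)!}.
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
(1) This follows from the Cauchy--Binet formula, since the generalized Vandermonde determinants $\det[x_j^{k_i}]$ with $k_0<\dots<k_m$ are positive.

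(2) Take $Y_j=Y_0-jh$, replace the columns by their finite differences, and let $h\to0^+$.

(3) The rows $Y^{m-1},\dots,1$ vanish in the columns $j\ge m$. In the columns $j<m$ they form an antitriangular block with antidiagonal entries $(-1)^j$, and this block has determinant $1$.
\end{proof}

Let $I\subseteq(0,\infty)$ be an open interval, and let $\xi:I\to(0,\infty)$ be smooth and strictly decreasing. We say that $T$ has \emph{profile} $\xi$ if there are numbers $s_N>0$ such that
\begin{equation}\label{eq-profile}
\lim_{N\to\infty}\frac{N^j\,T_{N-j}(s_N\xi(Y))}{T_N(s_N\xi(Y))}=Y^j
\qquad\text{for all }Y\in I\text{ and }j\ge0 .
\end{equation}
We always put $X(Y)=Y\xi(Y)$.

\begin{prop}\label{prop-test}
Let $T$ be a nonnegative triangle with profile $\xi$, and let $m\ge1$. In each of the following cases, for all sufficiently large $N$, the chain formed by $T_{N-m+1},\dots,T_N$ and the indicated extra rows has a negative minor using all of its rows.
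\begin{enumerate}[\rm(1)]
\item $D^mX<0$ somewhere in $I$. The extra row is $xT_{N-1}$.
\item $D^m\xi<0$ somewhere in $I$. The extra row is $xT_N$.
\item $D^mX\,D^{m+1}\xi<D^{m+1}X\,D^m\xi$ somewhere in $I$. The extra rows are $xT_{N-1}$ and $xT_N$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the functions $Y^{m-1},\dots,1$, followed by $X$, by $\xi$, or by $X,\xi$, respectively. By Lemma \ref{lem-eval} (2) and (3), their determinant is negative at some fixed points $Y_0>Y_1>\cdots$.

Evaluate the chain at the increasing points $x_j=s_N\xi(Y_j)$, and divide column $j$ by $T_N(x_j)$. Multiply the row $T_{N-i}$ by $N^i$, the row $xT_{N-1}$ by $N/s_N$, and the row $xT_N$ by $1/s_N$. By \eqref{eq-profile}, the resulting determinant tends to the negative one just found. Now apply Lemma \ref{lem-eval} (1).
\end{proof}

Profiles will be computed from logarithmic asymptotics. The main tool is the following standard fact \cite[Theorem 25.7]{Roc70}: if differentiable convex functions converge pointwise on an open interval to a differentiable function, then their derivatives converge to its derivative. It applies to $t\mapsto\log p(\me^t)$ for every nonzero polynomial $p$ with nonnegative coefficients. We also need a form of the local limit theorem.

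\begin{lem}\label{lem-LLT}
Let $h$ be an entire function with $h(0)=0$ and nonnegative Taylor coefficients. Suppose that the exponents occurring in $h$ have greatest common divisor $1$. Let $e\ge0$, $Y>0$ and $u=1/(Yh'(Y))$. Then there is $C>0$ such that, for every fixed integer $j$,
$$
[t^{N-j}]\exp\bigl(et+Nuh(t)\bigr)\sim CN^{-1/2}\,Y^{j-N}\exp\bigl(Nuh(Y)\bigr).
$$
\end{lem}

\begin{proof}
The left-hand side equals $Y^{j-N}\exp(eY+Nuh(Y))\Pr(Z+S_N=N-j)$. Here $Z$ is Poisson with mean $eY$, and $S_N$ is an independent sum of $N$ independent variables with generating function $\exp(uh(Yt)-uh(Y))$. These variables have mean $1$, finite variance and span $1$. By the local limit theorem \cite[Section XV.5]{Fel71}, the numbers $\sqrt N\Pr(S_N=N-i)$ are uniformly bounded, and for fixed $i$ they tend to a positive limit independent of $i$. Summing over the values of $Z$ gives the claim.
\end{proof}

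\section{Proofs of the main results}
\hspace*{\parindent}
We begin with the case $ad>0$, which gives Theorems \ref{thm-hook} and \ref{thm-unstable}. We then treat the case $a=0<df$ and complete the proof of Theorem \ref{thm-main}.

With $\theta=x\,\mathrm d/\mathrm dx$, the recurrence \eqref{eq-T} reads
\begin{equation}\label{eq-poly}
T_{n+1}=(d-ax)\,\theta T_n+\bigl(e+(an+c)x\bigr)T_n+\bigl(f(n-1)+g\bigr)xT_{n-1}.
\end{equation}
Multiplying $T(n,k)$ by $\lambda^k\mu^{n-k}$, with $\lambda,\mu>0$, replaces the parameters by $(\lambda a,\lambda c,\mu d,\mu e,\lambda\mu f,\lambda\mu g)$. It changes every chain only by positive row and column factors. So we may normalize each of $a,d$ to $1$ when it is nonzero.

The function
$$
Y(x)=\frac{\log x}{x-1}=\int_0^\infty\frac{\mathrm dv}{(1+v)(x+v)}
$$
is real analytic, has negative derivative, and maps $(0,\infty)$ onto itself. Let $\xi_A$ be its inverse and put $X_A(Y)=Y\xi_A(Y)$. Both functions are real analytic on $(0,\infty)$.

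For $Y>1$ we have $0<X_A<1$ and $Y-X_A=-\log\xi_A$, and hence $X_A\me^{-X_A}=Y\me^{-Y}$. Therefore
\begin{equation}\label{eq-tree}
X_A(Y)=\tau(Y\me^{-Y})\quad(Y>1),\qquad \tau(z)=\sum_{j\ge1}\frac{j^{j-1}}{j!}z^j .
\end{equation}
The series $\tau$ is the tree function \cite{CGH+96}. It converges uniformly for $|z|\le1/\me$, and $\tau(1/\me)=1$.

\begin{prop}\label{prop-Eprofile}
Let $a=d=1$ and $c,e,f,g\ge0$ with $c+e+g>0$. Then $T$ has profile $\xi_A$ on $(1,\infty)$, with $s_N=1$.
\end{prop}

\begin{proof}
For $p>0$ let $E^{p}=T(1,p,1,p,0,0)$. Induction using \eqref{eq-poly} gives the classical identity
\begin{equation}\label{eq-Worp}
E^p_n(x)=(1-x)^{n+2p}\sum_{i\ge0}\binom{2p+i-1}{i}(i+p)^nx^i .
\end{equation}
Fix $x=\me^{-L}\in(0,1)$. The binomial coefficient is bounded above and below by constant multiples of $(i+1)^{2p-1}$. We bound the sum below by the term $i=\lfloor n/L\rfloor$, and above by comparison with a gamma integral. This gives
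\begin{equation}\label{eq-logE}
\log E_n^p(x)=n\log n-n-n\log Y(x)+O(\log n).
\end{equation}

Choose $F>0$ with $F\ge f$ and $2F^2\ge g$, and put $p=F+\max(c,e)$. We claim that, for $n\ge2$,
\begin{equation}\label{eq-sandwich}
T(2,1)\,E^1(n-2,k-1)\le T(n,k)\le E^p(n,k).
\end{equation}
The lower bound follows by induction from $T(n,k)\ge(n-k)T(n-1,k-1)+kT(n-1,k)$. The upper bound is clear for $n\le1$. For $n\ge2$, the recurrence for $E^p$ gives
$$
E^p(n-1,k-1)+E^p(n-1,k)\ge(n-2+2p)E^p(n-2,k-1),
$$
and we have $F(n-2+2p)\ge f(n-2)+g$. So $E^p(n,k)$ is at least the right-hand side of \eqref{eq-T} with $E^p$ in place of $T$. The upper bound now follows by induction.

Since $T(2,1)=(1+c)e+(1+e)c+g>0$, the bounds \eqref{eq-sandwich} show that \eqref{eq-logE} also holds for $T_n$. By convexity,
$$
\frac{\theta T_n(x)}{nT_n(x)}\longrightarrow-\theta\log Y(x)=\frac1L-\frac{x}{1-x}.
$$
Moreover, \eqref{eq-poly} gives $T_n(x)\ge(n-1)xT_{n-1}(x)$. Hence the last term of \eqref{eq-poly} is $O(T_n(x))$. Dividing \eqref{eq-poly} by $nT_n(x)$, we obtain
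$$
\frac{T_{n+1}(x)}{nT_n(x)}\longrightarrow(1-x)\Bigl(\frac1L-\frac x{1-x}\Bigr)+x=\frac1{Y(x)} .
$$
This implies \eqref{eq-profile}.
\end{proof}

The next two lemmas show that $X_A$ and $\xi_A$ are not completely monotone. The first is explicit. The second gives negative derivatives that are exponentially larger in absolute value than those of $1/Y$.

\begin{lem}\label{lem-16}
$D^{16}X_A(14)<0$.
\end{lem}

\begin{proof}
Differentiating \eqref{eq-tree} termwise, we get $\me^{14}D^{16}X_A(14)=\sum_{j\ge1}t_j$, where
$$
t_j=\frac{j^{j-1}}{j!}\,\me^{-14(j-1)}\Bigl[\Bigl(j-\frac{\mathrm d}{\mathrm dY}\Bigr)^{16}Y^j\Bigr]_{Y=14}.
$$
The first three terms are
\begin{align*}
t_1&=14-16=-2,\\
t_2&=2^{16}\,(14^2-16\cdot14+60)\,\me^{-14}=2^{21}\me^{-14}<1.75,\\
t_3&=\tfrac32\cdot3^{16}\bigl(14^3-16\cdot14^2+80\cdot14-\tfrac{1120}9\bigr)\me^{-28}<0.03 .
\end{align*}
For $j\ge4$ we use $j^{j-1}/j!\le\me^j$ and $j(j-1)\cdots(j-i+1)\le j^i$. These give
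$$
|t_j|\le b_j:=\me^j\,j^{16}\,14^j\,(15/14)^{16}\,\me^{-14(j-1)} .
$$
We have $b_4<0.016$ and $b_{j+1}/b_j\le14\,\me^{-13}(5/4)^{16}<0.002$. Thus $\sum_{j\ge4}|t_j|<0.02$, and $\sum_jt_j<-0.2$.
\end{proof}

\begin{lem}\label{lem-branch}
Let $\phi$ be $\xi_A$ or $X_A$. There are $Y_0>1$ and $\rho>1$ such that
\begin{equation}\label{eq-neg}
\frac{D^m\phi(Y_0)}{m!}<-\rho^mY_0^{-m}\qquad\text{for infinitely many }m .
\end{equation}
\end{lem}

\begin{proof}
We first show that, for some $Y_0>1$, the Taylor series of $\phi$ at $Y_0$ has radius of convergence $R<Y_0$. Suppose not. The discs $|Y-Y_0|<Y_0$ increase to the half-plane $\operatorname{Re}Y>0$. So $\phi$, and hence $X_A$, extends holomorphically to this half-plane. The extension still satisfies $X_A\me^{-X_A}=Y\me^{-Y}$.

For fixed real $v$, the function $u\mapsto|u+\mathrm iv|\,\me^{1-u}$ decreases strictly on $[1,\infty)$ from $\sqrt{1+v^2}$ to $0$. Let $u(v)\ge1$ be the point where it equals $1$. Then $u(v)$ is continuous, and
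$$
U=\{u+\mathrm iv:u>u(v)\}
$$
is a connected open set that contains $(1,\infty)$. On $U$ we have $|Y\me^{-Y}|<1/\me$, so \eqref{eq-tree} holds throughout $U$.

Along the boundary curve $Y=u(v)+\mathrm iv$, $v\ge0$, the number $Y\me^{1-Y}$ has modulus $1$. Its argument $\arctan(v/u(v))-v$ varies continuously from $0$ to $-\infty$. Hence there is a nonreal boundary point $Y_*$ with $Y_*\me^{-Y_*}=1/\me$. By continuity, $X_A(Y_*)=\tau(1/\me)=1$. But
$$
(1-X_A)\me^{-X_A}X_A'=(1-Y)\me^{-Y},
$$
and at $Y_*$ the left side is zero while the right side is not. This contradiction gives $Y_0$ and $R<Y_0$.

Choose $R_1$ with $R<R_1<Y_0$, and put $c_m=D^m\phi(Y_0)/m!$. The series
$$
\sum_{m\ge0}(c_m+R_1^{-m})s^m=\phi(Y_0-s)+\frac1{1-s/R_1}
$$
has radius of convergence $R$. The right side is analytic at every point of $[0,R]$. Pringsheim's theorem \cite[Theorem IV.6]{FS09} says that a power series with nonnegative coefficients is singular at its radius of convergence. So infinitely many coefficients of our series are negative, which is \eqref{eq-neg} with $\rho=Y_0/R_1$.
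\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-hook}]
Normalize $a=d=1$ and apply Proposition \ref{prop-Eprofile}. Lemma \ref{lem-16} and Proposition \ref{prop-test} (1), with $m=16$, give the negative minor of order $17$. It is a minor of \eqref{eq-hook}, so no unified planar network of order $N$ exists. Part (2) follows from Lemma \ref{lem-branch} and Proposition \ref{prop-test} (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-unstable}]
Let $\nu=0$ and $\phi=\xi_A$ in case (1), and let $\nu=1$ and $\phi=X_A$ in case (2). Thus $\phi=Y^\nu\xi_A$. The perturbed triangle begins with the rows
$$
A_0,\ \dots,\ A_N,\ A_{N+1}+\eps xA_{N-\nu},
$$
where $A_n$ denotes the unperturbed Eulerian row. Take $Y_0$ and $\rho$ from Lemma \ref{lem-branch}.

Put $x=\xi_A(Y)$ and $L=-\log x$. Repeated differentiation of the partial fraction expansion of $1/(\me^L-1)$ gives
$$
\sum_{i\ge1}i^{n+1}\me^{-iL}=(n+1)!\sum_{j\in\mathbb Z}(L+2\pi\mathrm ij)^{-n-2}.
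$$
Since $A=E^1$ and $Y=L/(1-x)$, it follows from \eqref{eq-Worp} that
\begin{equation}\label{eq-eta}
xA_n(x)=(n+1)!\,Y^{-n-2}(1+\eta_n),\qquad
\eta_n=\sum_{j\ne0}\Bigl(\frac L{L+2\pi\mathrm ij}\Bigr)^{n+2}.
\end{equation}
At $Y_0$ the number $L$ is real and positive. So there are a closed complex disc centred at $Y_0$ and constants $C$ and $q<1$ such that $\xi_A$, $1/Y$ and all $\eta_n$ are holomorphic near the disc, with $|\eta_n|\le Cq^n$ on it.

Let $1\le m\le N$, and consider the rows $N-m+1,\dots,N+1$ of the perturbed triangle. Multiply all of them by the positive function $xY^{N+2}$, and divide row $n$ by $(n+1)!$. By \eqref{eq-eta}, they become
$$
u_i=Y^i(1+\eta_{N-i})\quad(i=m-1,\dots,0)\qquad\text{and}\qquad v_1+\eps\omega v_2 ,
$$
where
$$
v_1=\frac{1+\eta_{N+1}}Y,\qquad v_2=\phi\,(1+\eta_{N-\nu}),\qquad
\omega=\frac{(N-\nu+1)!}{(N+2)!}\ge\frac1{(N+2)^2}.
$$
Let $W_s$ be the value of $W(u_{m-1},\dots,u_0,v_s)$ at $Y_0$, for $s=1,2$. By Lemma \ref{lem-eval} (1) and (2), it suffices to prove that $W_1+\eps\omega W_2<0$.

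If every $\eta_n$ is replaced by $0$, then Lemma \ref{lem-eval} (3) shows that $W_1$ becomes $Y_0^{-m-1}$ and $W_2$ becomes $D^m\phi(Y_0)/m!$. By Cauchy's estimates there is a constant $K$, independent of $m$ and $N$, with the following properties. All entries of the determinants, before and after this replacement, are at most $K^m$ in absolute value. The replacement changes each entry by at most $K^mq^N$. It therefore changes each determinant by at most
$$
(m+1)!\,(m+1)\,K^{m(m+1)}q^N\le K_1^{m^2}q^N
$$
for a constant $K_1$.

Fix a positive integer $B$ with $K_1q^B\le1/(2Y_0)$, and take $N=Bm^2$. Then the error is at most $\frac12Y_0^{-m}$. For each $m$ satisfying \eqref{eq-neg} we obtain
$$
W_1\le2Y_0^{-m},\qquad W_2\le-\tfrac12\rho^mY_0^{-m}.
$$
Hence $W_1+\eps\omega W_2<0$ whenever $\eps\rho^m>4(Bm^2+2)^2$. For large $m$ this holds for every
$$
\eps\ge\rho^{-m/2}=\exp(-\kappa\sqrt N),\qquad \kappa=\frac{\log\rho}{2\sqrt B}.
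$$
There are infinitely many such $m$, and the proof is complete.
\end{proof}

We turn to the case $a=0<df$. Here $X$ turns out to be completely monotone, so we use two extra rows.

\begin{prop}\label{prop-Sprofile}
Let $a=0$, $d=1$, $f>0$ and $c,e,g\ge0$ with $c+g>0$. Put $h(t)=(c+f)(\me^t-1)-ft$. Then $T$ has profile $\xi(Y)=1/(Yh'(Y))$ on $(0,\infty)$, with $s_N=N$.
\end{prop}

\begin{proof}
Let $T^\circ$ be the triangle with $g$ replaced by $f$. Since $h'=h+c+ft$, the recurrence \eqref{eq-poly} gives
$$
\sum_{n\ge0}T^\circ_n(x)\frac{t^n}{n!}=\exp\bigl(et+xh(t)\bigr).
$$
The rows $0,1,2$ of $T$ and $T^\circ$ agree except at the entry $(2,1)$, which is positive in both. For $n\ge3$, the ratio of $f(n-2)+g$ to $f(n-1)$ is positive and equals $1+O(1/n)$. By induction there is a constant $C$ such that
$$
n^{-C}T^\circ(n,k)\le T(n,k)\le n^CT^\circ(n,k)\qquad(n\ge2).
$$

Let $u=\xi(Y)$ and $n=N-j$, with $j$ fixed. Lemma \ref{lem-LLT} gives
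$$
\frac1N\log\frac{T_n(Nu)}{n!}\longrightarrow uh(Y)-\log Y .
$$
Because $uh'(Y)=1/Y$, the derivative of this limit with respect to $\log u$ is $uh(Y)$. By convexity, $\theta T_n/(NT_n)\to uh(Y)$ at $x=Nu$.

Put $r_j=T_{N-j}(Nu)/(NT_{N-j-1}(Nu))$ and $b=u(h(Y)+c)>0$. Dividing \eqref{eq-poly} by $NT_n$, we find that for each fixed $j$,
$$
r_j=b+\frac{fu+o(1)}{r_{j+1}}+o(1)\qquad(N\to\infty).
$$
In particular, $r_j\ge b/2$ for large $N$. Let $M(r)=b+fu/r$. For fixed $J$ we then have $r_j=M^{\circ J}(r_{j+J})+o(1)$. The iterates $M^{\circ J}$ converge uniformly on $[b/2,\infty)$ to the positive fixed point of $M$. This fixed point is $1/Y$, since $b+fuY=uh'(Y)=1/Y$. So $r_j\to1/Y$ for every $j$, which gives \eqref{eq-profile}.
\end{proof}

\begin{prop}\label{prop-two}
Under the hypotheses of Proposition \ref{prop-Sprofile}, the chain $T_0,\dots,T_N,xT_{N-1},xT_N$ is not totally positive for any sufficiently large $N$.
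\end{prop}

\begin{proof}
We have
$$
X(Y)=\frac1{h'(Y)}=\sum_{j\ge1}p_j\me^{-jY},\qquad
\xi(Y)=\int_0^\infty P(s)\me^{-sY}\,\mathrm ds,
$$
where $p_j=f^{j-1}/(c+f)^j\in(0,1/f]$ and $P(s)=\sum_{j\le s}p_j$. In particular, $D^mX>0$. By Proposition \ref{prop-test} (3), it suffices to find $m$ such that
$$
R_m=\frac{D^m\xi}{D^mX}
$$
is not a weakly decreasing function of $Y$.

We evaluate at $Y=m/\sigma$, as in the Post--Widder inversion formula \cite{Wid41}. Put $k_\sigma(s)=s\me^{-s/\sigma}$, which has its unique maximum at $s=\sigma$. Then
$$
R_m(m/\sigma)=\frac{\int_0^\infty P(s)\,k_\sigma(s)^m\,\mathrm ds}{\sum_{j\ge1}p_j\,k_\sigma(j)^m}.
$$
For $\sigma=2$, the numerator is $O(k_2(2)^m)$ and the denominator is at least $p_2k_2(2)^m$. So $R_m(m/2)$ is bounded in $m$.

For $\sigma=3/2$, let $\mu=\max_{j\in\mathbb N}k_\sigma(j)$. The denominator is $O(\mu^m)$. On a fixed interval around $s=3/2$ we have $P(s)\ge p_1$ and $k_\sigma(s)\ge\mu'$ for some $\mu'>\mu$. So $R_m(2m/3)\to\infty$.

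Thus $R_m(2m/3)>R_m(m/2)$ for large $m$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
(1)$\Rightarrow$(2). If $a=d=0$, the coefficients in \eqref{eq-T} are nonnegative and depend only on $n$. Such triangles have totally positive left production matrices by \cite[Section 5]{CFR25}.

Otherwise $f=0$, and hence $g=0$ by hypothesis. After reversal we may assume that $a=0$. Column $k$ of $T$ then has generating function
$$
C_k(t)=\frac{c^kt^k}{\prod_{j=0}^k\bigl(1-(e+jd)t\bigr)} .
$$
Put $w=t/(1-dt)$. Direct substitution gives
$$
C_0(t)=\frac1{1-et},\qquad C_k(t)=\frac{c}{1-et}\,w\,C_{k-1}(w)\quad(k\ge1).
$$
So $T$ has the left production matrix
$$
\mathcal R\Bigl(\frac1{1-et},\frac t{1-dt}\Bigr)\cdot\operatorname{diag}(1,c,c,\dots),
$$
where $\mathcal R(p,w)$ is the Riordan array with column generating functions $pw^k$. This array is totally positive whenever the coefficient sequences of $p$ and $w$ are P\'olya frequency sequences \cite{CW19}, which is the case here. (For the Stirling and Whitney triangles, this is the argument of \cite[Section 4]{CFR25}.)

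(2)$\Rightarrow$(3). This is Proposition \ref{prop-chain}.

(3)$\Rightarrow$(1). Suppose that two of $a,d,f$ are nonzero. If $ad>0$, then $T$ is not chain-positive by Theorem \ref{thm-hook}. Otherwise, after reversal and normalization, we have $a=0$, $d=1$ and $f>0$. Since $ce+g>0$ implies $c+g>0$, Proposition \ref{prop-two} shows that $T$ is not chain-positive.
\end{proof}

\section{Exponential Riordan arrays}
\hspace*{\parindent}
The exponential Riordan array $\mathcal R[1,h]$ is the triangle with rows $T_n(x)=n!\,[t^n]\me^{xh(t)}$. Chen, Fu and Ruan \cite[Section 4]{CFR25} applied their method to it when $h'$ generates a P\'olya frequency sequence. In that case all zeros of $h'$ are real. We show that every unified network, however it is constructed, forces part of this conclusion.

\begin{thm}\label{thm-ERA}
Let $h$ be as in Lemma \ref{lem-LLT}. Suppose that $\mathcal R[1,h]$ has unified planar networks of infinitely many orders. Then $1/h'$ is completely monotone on $(0,\infty)$. If $h'$ has any zeros, then it has a real zero $t_0$ such that $\operatorname{Re}t\le t_0$ for every zero $t$ of $h'$.
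\end{thm}

\begin{proof}
By Lemma \ref{lem-LLT}, the array has profile $\xi(Y)=1/(Yh'(Y))$, with $s_N=N$. So $X=1/h'$. Proposition \ref{prop-test} (1) gives $D^m(1/h')\ge0$ for all $m\ge1$, which is complete monotonicity.

By Bernstein's theorem, $1/h'$ is the Laplace transform of a positive measure on $[0,\infty)$. Such a transform is holomorphic to the right of its abscissa of convergence $t_0$, and it is singular at $t_0$ if $t_0$ is finite \cite[Chapters II and IV]{Wid41}. The only singularities of $1/h'$ are the zeros of $h'$. The result follows.
\end{proof}

\begin{exa}
For set partitions with blocks of size at most $3$, counted by the number of blocks, we have $h'=1+t+t^2/2$. For set partitions in which each singleton receives one of two colours, we have $h'=\me^t+1$. Each function has zeros, but none that is real. So neither triangle has a unified planar network of any sufficiently large order.
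\end{exa}

\section{Eulerian-type triangles}
\hspace*{\parindent}
Several classical triangles are of the form \eqref{eq-T}.

\begin{exa}\label{exa-list}
The parameters $(a,c,d,e,f,g)$ are as follows.
\begin{enumerate}[(i)]
\item Eulerian numbers: $(1,1,1,1,0,0)$.
\item Eulerian numbers of type B: $(2,1,2,1,0,0)$.
\item Eulerian numbers of $r$-coloured permutations: $(r,r-1,r,1,0,0)$.
\item Derangements counted by excedances: $(1,0,1,0,1,1)$.
\item Set partitions without singletons, counted by blocks: $(0,0,1,0,1,1)$.
\end{enumerate}
\end{exa}

Theorems \ref{thm-main} and \ref{thm-hook} give the following.

\begin{cor}
None of the triangles in Example \ref{exa-list} is chain-positive. The triangles {\rm(i)--(iv)} have no unified planar network of any sufficiently large order.
\end{cor}

For the four-parameter family of \cite[Conjecture 1.3]{CDD+21}, the answer to Problem \ref{prob-net} is complete.

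\begin{cor}
Let $a,d\ge0$ and $c,e>0$. The triangle defined by $T(0,k)=\delta_{0k}$ and
$$
T(n,k)=[a(n-k)+c]\,T(n-1,k-1)+(dk+e)\,T(n-1,k)
$$
has unified planar networks of all orders if and only if $ad=0$.
\end{cor}

\begin{proof}
If $ad>0$, apply Theorem \ref{thm-hook}. If $ad=0$, then \eqref{eq-hook} is totally positive by Theorem \ref{thm-main}. Every finite totally positive matrix is the path matrix of a planar network with nonnegative weights \cite[Theorem 3.1]{Bre95}, so the required networks exist.
\end{proof}

\end{document}
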